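\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Hadamard difference sets]
{Asymptotic existence of \\ Hadamard difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $H$ is any group of order $m^2$ and
$t\geq 10\lceil \log_2 m\rceil+1$, then there is a $2$-group $P$ such
that $H\times P$ contains a $(4N^2,2N^2-N,N^2-N)$-difference set with
$N=2^t m$. Hence every odd positive integer is the odd part of the
parameter $N$ of some Hadamard difference set. An example, built from
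groups that coact on a down-up algebra, shows that $t=1$ is enough
when $m$ is $13$ or $17$, provided semidirect products are allowed.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
\label{xxsec0}

All groups in this paper are finite. For a group $G$, we write $\ast$
for the linear anti-automorphism of $\QQ G$ that sends each $g\in G$
to $g^{-1}$.

The asymptotic existence theorem of Seberry \cite{Se} says:

{\it For every odd positive integer $m$, there is a Hadamard matrix of
order $2^t m$ as soon as $t$ exceeds a bound that is logarithmic in $m$.}

Craigen \cite{Cra} improved the bound. De Launey-Smith \cite{dLS} and
de Launey-Kharaghani \cite{dLK} proved theorems of the same kind for
cocyclic Hadamard matrices, which are invariant under a regular group
action {\it up to signs}. Our subject is the corresponding problem when
no signs are allowed.

A {\it $(v,k,\lambda)$-difference set} is a $k$-element subset $D$ of a
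group $G$ of order $v$ such that each nonidentity element of $G$ has
exactly $\lambda$ expressions as $gh^{-1}$ with $g,h\in D$. It is a
{\it Hadamard difference set} if
\begin{equation}
\label{E0.0.1}\tag{E0.0.1}
(v,k,\lambda)=(4N^2,\;2N^2-N,\;N^2-N)
\end{equation}
for a positive integer $N$. The group $G$ contains such a set precisely
when there is a Hadamard matrix of the form $(f(gh^{-1}))_{g,h\in G}$
and $|G|>1$. Determining the values of $N$ that occur is a basic problem
in the subject, going back to Menon \cite{Me} and Turyn \cite{Tu1}; see
the survey \cite{DJ1}. The main results on it are the following.
\begin{enumerate}
\item[(a)]
There are abelian examples for $N=2^a3^b$, by Turyn \cite{Tu3}. More
generally there are abelian examples for $N=2^a3^bc^2$, by the work of
Xia \cite{Xi}, Wilson-Xiang \cite{WX} and Y.Q. Chen \cite{Ch}.
\item[(b)]
There is no abelian example when $N$ is a prime larger than $3$, by
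McFarland \cite{Mc2}. There is a nonabelian example for $N=5$, by Smith
\cite{Sm}.
\item[(c)]
If $N_1$ and $N_2$ occur, then so does $2N_1N_2$ \cite{Me}.
\end{enumerate}
In these constructions, and in all others that we know of, every prime
$p\geq 7$ divides $N$ to an even power. Thus they leave open the
analogue of Seberry's theorem, already for $m=7$:
{\it Given an odd integer $m>0$, is there a Hadamard difference set
with $N=2^t m$ for some $t$?}

We answer this question affirmatively, with a logarithmic bound on $t$.
Moreover, a direct factor of order $m^2$ can be prescribed arbitrarily.

\begin{theorem}
\label{xxthm0.1}
Let $m\geq 1$ and $t\geq 10\lceil \log_2 m\rceil+1$ be integers. There
is a group $P$ of order $4^{t+1}$, of nilpotency class at most two and
exponent at most four, such that for every group $H$ of order $m^2$
the group $H\times P$ contains a Hadamard difference set with $N=2^t m$.

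Consequently, for an arbitrary group $H$, there is a $2$-group $P$ such
that $H\times P$ contains a Hadamard difference set if and only if the
odd part of $|H|$ is a square.
\end{theorem}

Applying the theorem to $H\times H$, one sees that every group $H$ is a
direct factor of a group with a Hadamard difference set.

A hint that signs can be removed comes from noncommutative invariant theory.
In finding the groups that grade a down-up algebra, Chen-Kirkman-Zhang
\cite[Lemma 1.5]{CKZ} observed that the substitution $x=u+d$, $y=u-d$
turns the signed relations
\begin{equation}
\label{E0.1.1}\tag{E0.1.1}
u^2d=-du^2,\qquad ud^2=-d^2u
\end{equation}
into the relations of a semigroup,
\begin{equation}
\label{E0.1.2}\tag{E0.1.2}
x^3=yxy,\qquad y^3=xyx.
\end{equation}
Passing to sums and differences thus removes the signs, and it reveals
a new nonabelian grading. They also used the fact that, when both signs
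in \eqref{E0.1.1} are changed to $+$, the square of every linear form in
$u$ and $d$ is central \cite[Proposition 1.12, Case 1]{CKZ}. For later
work on nonabelian gradings of regular algebras, see
\cite{GKMV, BR, Crw}.

These two observations have analogues in the group algebra of a
nonabelian $2$-group; no theorem of \cite{CKZ} is needed for this. Taking
sums and differences along a central subgroup turns the relations of
the group into anticommutation relations, and then the square of any
linear form is a scalar. We check the Hadamard identity in this signed
basis, and we read off the difference set in the basis of group elements.

Two ingredients are borrowed from design theory. Assembling a
difference set from one piece for each character of a subgroup is the
method of McFarland \cite{Mc1}, Dillon \cite{Di} and Davis-Jedwab
\cite{DJ2}. Combining anticommuting matrices with the digits of an
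integer is the method behind the asymptotic theorems cited above, of
which \cite{dLS, dLK} are the closest to ours. The latter method cannot be
applied to the trivial character, where our group algebra has no
anticommuting generators. The new step is to produce the factor $m$
directly in that component (Lemma \ref{xxlem1.6}), and to absorb the
resulting errors in the other components (Proposition \ref{xxpro1.7}).

We have not tried to optimize the constant $10$, and we expect that
much more is true.

\begin{conjecture}
\label{xxcon0.2}
There is an integer $t_0$ such that a Hadamard difference set exists
whenever $2^{t_0}$ divides $N$.
\end{conjecture}

Some evidence is given at the end of the paper. In Example
\ref{xxex2.1} we find Hadamard difference sets with $N=26$ and $N=34$
in finite quotients of the semigroup \eqref{E0.1.2} itself.

\section{Proof of Theorem \ref{xxthm0.1}}
\label{xxsec1}

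A {\it signing} of a subset $S$ of a group $G$ is an element
$\sum_{g\in S}\pm g$ of $\ZZ G$, with any choice of signs. An element
$f\in \ZZ G$ is {\it perfect} if it is a signing of $G$ and
$ff^\ast=|G|$. The factors of a direct product are always regarded as
subgroups. We begin with some standard facts.

\begin{lemma}
\label{xxlem1.1}
Let $G$ and $G'$ be groups.
\begin{enumerate}
\item[(1)]
If $|G|=4N^2$ and $\ZZ G$ has a perfect element, then $G$ contains a
difference set with parameters \eqref{E0.0.1}.
\item[(2)]
If $f\in \ZZ G$ and $f'\in \ZZ G'$ are perfect, then so is
$ff'\in \ZZ[G\times G']$.
\item[(3)]
If $G$ is elementary abelian of order $4^i$, where $i\geq 0$, then
$\ZZ G$ has a perfect element.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f$ be perfect. The sum of its coefficients has square $4N^2$,
and after replacing $f$ by $-f$ if necessary, this sum is $2N$. So the
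set $D$ on which the coefficient is $-1$ has $2N^2-N$ elements.
Identify a subset with the sum of its elements. Then $f=G-2D$ and
$$4N^2=ff^\ast=(4N^2-4|D|)G+4DD^\ast.$$
Hence $DD^\ast=N^2+(N^2-N)G$, which says that $D$ is the required
difference set.

(2) This holds because $\ZZ G$ commutes with $\ZZ G'$.

(3) If $g$ and $h$ generate a Klein four group, then $g+h+gh-1$ is
perfect. Now use part (2).
\end{proof}

Let $C$ be an elementary abelian $2$-group. A {\it box} in $C$ is a
coset of a subgroup of order $4^i$ for some $i\geq 0$. For an integer
$k\geq 0$, let $\sigma(k)$ be the sum of the digits of $k$ in base four.
The base four expansion writes $k$ as a sum of $\sigma(k)$ powers of four.

\begin{lemma}
\label{xxlem1.2}
Let $C$ be an elementary abelian $2$-group.
\begin{enumerate}
\item[(1)]
Every box $S$ has a signing $b_S$ with $b_S^\ast=b_S$ and $b_S^2=|S|$.
\item[(2)]
Suppose $|C|=n_1+\cdots+n_r$ with integers $n_i\geq 0$. Then $C$ is a
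disjoint union of sets $I_1,\ldots,I_r$, where $I_i$ is a disjoint union
of $\sigma(n_i)$ boxes whose sizes are the powers of four in the
expansion of $n_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Translate a perfect element of the subgroup, which exists by Lemma
\ref{xxlem1.1}(3), and note that $\ast$ is the identity on $\ZZ C$.

(2) Using binary digits, identify $C$ with $\{0,1,\ldots,|C|-1\}$ under
digitwise addition modulo two. List the powers of four in the
expansions of all the $n_i$, with multiplicity and in nonincreasing
order. Cut $C$ into consecutive intervals of these lengths. An interval
of length $4^k$ then starts at a multiple of $4^k$. It is therefore a
coset of the subgroup $\{0,\ldots,4^k-1\}$. Let $I_i$ be the union of
the intervals that came from $n_i$.
\end{proof}

When a set is produced by part (2), its {\it boxes} will mean the ones
in this decomposition.

The case $m=1$ of Theorem \ref{xxthm0.1} is covered by Lemma
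\ref{xxlem1.1}. From now on let $m\geq 2$, and put
\begin{equation}
\label{E1.2.1}\tag{E1.2.1}
n=m^2,\qquad j=\lceil \log_2 m\rceil,\qquad q=2^{4j+1},\qquad s=6j.
\end{equation}
Then $j\geq 1$, $2^{j-1}<m\leq 2^j$ and $q<2^s$. Also
\begin{equation}
\label{E1.2.2}\tag{E1.2.2}
\sigma(4k)=\sigma(k)\leq 3j \qquad {\text{for all $0\leq k\leq n$.}}
\end{equation}

Next we define the nonabelian factor of $P$. Let $\Bbbk$ be the field
with $2^s$ elements, let $\Tr$ be its trace to the prime field, and set
$\psi(c)=(-1)^{\Tr(c)}$. Fix an additive subgroup $W\subset \Bbbk$ of
order $q$, and let
$$E=\Bbbk/\{c\in \Bbbk\mid \psi(wc)=1 {\text{ for all }} w\in W\}.$$
We write $E$ multiplicatively, and denote the class of $c$ by $z_c$. The
trace form is nondegenerate, so $|E|=q$, and the distinct characters of
$E$ are given by $\chi_w(z_c)=\psi(wc)$ for $w\in W$.

Let $R$ be the set $\Bbbk\times \Bbbk\times E$ with the multiplication
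$$(a,b,z)(a',b',z')=(a+a',\,b+b',\,zz'z_{a'b}).$$
Since $z_{a'b}$ is biadditive in $a'$ and $b$, this is a group of order
$4^s q$. The subgroup $E$ is central, and both $E$ and $R/E$ are
elementary abelian. Thus $R$ has class at most two and exponent at most
four. Put $x_a=(a,0,1)$ and $y_b=(0,b,1)$. Each element of $R$ is
uniquely of the form $zx_ay_b$ with $z\in E$, and
\begin{equation}
\label{E1.2.3}\tag{E1.2.3}
x_ax_{a'}=x_{a+a'},\qquad y_by_{b'}=y_{b+b'},\qquad
y_bx_a=z_{ab}\,x_ay_b.
\end{equation}

The sums and differences mentioned in the introduction are obtained by
multiplying by
$$e_w:=\frac{1}{q}\sum_{z\in E}\chi_w(z)z, \qquad w\in W.$$
These are orthogonal central idempotents of $\QQ R$, they are fixed by
$\ast$, and their sum is $1$. Since $e_wz_c=\psi(wc)e_w$, the last
relation in \eqref{E1.2.3} becomes $y_bx_a=\psi(wab)x_ay_b$ in the
algebra $e_w\QQ R$.

\begin{lemma}
\label{xxlem1.3}
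Choose $\mu\in \Bbbk\setminus W$, and let
$\Omega=\sum_{a,b\in \Bbbk}\psi(\mu ab)\,x_ay_b$.
\begin{enumerate}
\item[(1)]
If $\phi$ is a signing of $E$ and $v\in R$, then $v\phi\,\Omega$ is a
signing of $R$.
\item[(2)]
$\Omega\Omega^\ast=4^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The elements $vzx_ay_b$ run through $R$ exactly once.

(2) For $c\in \Bbbk$, let $p_c=2^{-s}\sum_b\psi(cb)y_b$. These are
orthogonal idempotents, fixed by $\ast$, with sum $1$. We have
$\Omega=2^s\sum_a x_ap_{\mu a}$. As $\mu\neq 0$, the $p_{\mu a}$ are
pairwise orthogonal, so
$$\Omega\Omega^\ast=4^s\sum_a x_ap_{\mu a}x_a.$$
By \eqref{E1.2.3}, $x_ay_bx_a=z_{ab}y_b$, and hence
$e_wx_ap_cx_a=e_wp_{c+wa}$. For every $w\in W$ we have $\mu+w\neq 0$,
and therefore
$$e_w\Omega\Omega^\ast=4^se_w\sum_a p_{(\mu+w)a}=4^se_w.$$
Summing over $w$ gives the result.
\end{proof}

The next lemma is the usual Jordan-Wigner construction.

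\begin{lemma}
\label{xxlem1.4}
Let $0\neq w\in W$. There are elements $u_1,\ldots,u_s,d_1,\ldots,d_s$
of the group $R$ whose images in $e_w\QQ R$ anticommute in pairs and
satisfy
$$u_i^2=1,\qquad u_i^\ast=u_i,\qquad d_i^2=-1,\qquad d_i^\ast=-d_i.$$
\end{lemma}

\begin{proof}
Choose bases $\{a_i\}$ and $\{b_i\}$ of $\Bbbk$ over its prime field
that are dual for the nondegenerate form $\Tr(wab)$. Let
$\xi_i=x_{a_i}$ and $\eta_i=y_{b_i}$. In $e_w\QQ R$ these elements have
square $1$, the element $\xi_i$ anticommutes with $\eta_i$, and all
other pairs commute. Define
$$u_i=\eta_1\cdots\eta_{i-1}\xi_i \quad {\text{and}}\quad
d_i=u_i\eta_i.$$
Then $u_i^2=1$, and $u_i$ anticommutes with $\eta_i$. This gives
$d_i^2=-1$ and $u_id_i=-d_iu_i$. Let $i<k$. When $u_i$ or $d_i$ is moved
past $u_k$ or $d_k$, the only sign comes from moving $\xi_i$ past
$\eta_i$, so these elements anticommute. The formulas for $\ast$ follow
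from those for the squares, since $v^\ast=v^{-1}$ for $v\in R$.
\end{proof}

Let $K$ be a group and let $\omega$ be an integer. A {\it system of
weight $\omega$} in $\ZZ K$ is a list
$\alpha_1,\ldots,\alpha_p,\beta_1,\ldots,\beta_{p'}$ of pairwise
commuting elements, with $0\leq p,p'\leq s$, that are signings of
pairwise disjoint subsets of $K$ and satisfy
\begin{equation}
\label{E1.4.1}\tag{E1.4.1}
\alpha_i^\ast=\alpha_i,\qquad \beta_i^\ast=-\beta_i,\qquad
\sum_i\alpha_i^2-\sum_i\beta_i^2=\omega.
\end{equation}
The union of these subsets is the {\it support} of the system.

\begin{lemma}
\label{xxlem1.5}
Let $0\neq w\in W$, and let $S\subseteq K$ be the support of a system of
weight $\omega$. Then there is an element $X\in \ZZ[K\times R]$ such that
\begin{enumerate}
\item[(1)]
$X=\sum_{\kappa\in S}\pm\kappa\, v_\kappa$ for some elements
$v_\kappa\in R$, and
\item[(2)]
$e_wX^\ast=-e_wX$ and $e_wXX^\ast=\omega e_w$.
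\end{enumerate}
\end{lemma}

\begin{proof}
With $u_i$ and $d_i$ as in Lemma \ref{xxlem1.4}, take the linear form
$$X=\sum_i\alpha_id_i+\sum_i\beta_iu_i.$$
Part (1) holds because the members of the system are signings of
disjoint sets. In each term of $e_wX$, exactly one of the two factors
changes sign under $\ast$, so $e_wX^\ast=-e_wX$. The coefficients
$\alpha_i,\beta_i$ commute with each other and with $R$, so the mixed
terms in $e_wX^2$ cancel. Hence
$$e_wXX^\ast=-e_wX^2
=\Big(\sum_i\alpha_i^2-\sum_i\beta_i^2\Big)e_w=\omega e_w. \qedhere$$
\end{proof}

Lemma \ref{xxlem1.5} says nothing about $w=0$. For that component we use
a signing of $E$ whose average is $m/2^j$. Fix a subgroup
$W_0\subset W$ of order $2^{j+1}$.

\begin{lemma}
\label{xxlem1.6}
There are integers $k_w$, for $w\in W$, with the following properties.
\begin{enumerate}
\item[(1)]
$k_0=m$, $|k_w|\leq m$ for all $w$, and $k_w=0$ for $w\notin W_0$.
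\item[(2)]
$\sum_{w\in W}k_w^2=4^j$.
\item[(3)]
The element $\phi:=2^{-j}q\sum_{w\in W}k_we_w$ is a signing of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\overline{E}$ be the quotient of $E$ whose characters are the
$\chi_w$ with $w\in W_0$; it has order $2^{j+1}$. Choose a subset
$U\subset\overline{E}$ with $2^j-m$ elements. Let $h$ be the function on
$\overline{E}$ that is $-1$ on $U$ and $1$ elsewhere. Define
$$k_w=\frac12\sum_{z\in\overline{E}}h(z)\chi_w(z)$$
for $w\in W_0$, and $k_w=0$ otherwise. Then $k_0=2^j-|U|=m$. If
$0\neq w\in W_0$, then $k_w=-\sum_{z\in U}\chi_w(z)$, which is an integer
of absolute value at most $2^j-m<m$. This proves part (1).

Fourier inversion gives $h=2^{-j}\sum_w k_w\chi_w$. Since $h^2=1$,
Parseval's identity gives part (2). Viewing $h$ as a function on $E$, we
have $\phi=\sum_{z\in E}h(z)z$, which is part (3).
\end{proof}

Now let $H$ be any group of order $n$, let $C$ be an elementary abelian
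group of order $4q$, and put $K=H\times C$. We share out the elements of
$K$ among the characters of $E$.

\begin{proposition}
\label{xxpro1.7}
There are pairwise disjoint sets $S_w$, for $w\in W$, with union $K$,
and elements $g_w\in H$, for $w\neq 0$, such that the following hold.
\begin{enumerate}
\item[(1)]
$S_0$ is a box in $C$ of size $4^{j+1}$.
\item[(2)]
If $w\neq 0$, then $g_w^{-1}S_w$ is the support of a system of weight
$4(n-k_w^2)$.
\item[(3)]
If $0\neq w\in W_0$, then $g_w=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $q=\ell n+\rho$ with $0\leq\rho<n$. Since $n\leq 4^j$, we have
$\ell\geq 2\cdot 4^j\geq n+2^{j+1}$. Therefore
$$(n-1)(\ell+1)\leq q+n-\ell-1<q-|W_0|.$$
So we can choose distinct elements $w(g,i)\in W\setminus W_0$, indexed
by $1\neq g\in H$ and $0\leq i\leq\ell$. Note that $k_w=0$ for all of
them. Let $W'$ be the set of the remaining nonzero elements of $W$. It
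contains $W_0\setminus\{0\}$, and $|W'|=q-1-(n-1)(\ell+1)$.

We use two partitions of $C$. The first is for the identity coset of $C$
in $K$. By Lemma \ref{xxlem1.6}(1,2), $\sum_{w\in W'}k_w^2=4^j-n$. Hence
$$\begin{aligned}
4^j+(n-1)(n-\rho)+\sum_{w\in W'}(n-k_w^2)
&=(n-1)(n-\rho)+n(|W'|+1)\\
&=nq-(n-1)(\ell n+\rho)=q.
\end{aligned}$$
Multiply this equation by four and apply Lemma \ref{xxlem1.2}(2). We get
\begin{equation}
\label{E1.7.1}\tag{E1.7.1}
C=S_0\;\sqcup\;\bigsqcup_{1\neq g\in H}J_g\;\sqcup\;
\bigsqcup_{w\in W'}S_w,
\end{equation}
where $S_0$ is a single box of size $4^{j+1}$, $|J_g|=4(n-\rho)$ and
$|S_w|=4(n-k_w^2)$.

The second partition is for the other cosets. From $4q=\ell\cdot 4n+4\rho$
we get
\begin{equation}
\label{E1.7.2}\tag{E1.7.2}
C=I_1\sqcup\cdots\sqcup I_\ell\sqcup L,
\end{equation}
where $|I_i|=4n$ and $|L|=4\rho$. Every box of $L$ has size at least
four. Cut each of them into four boxes of equal size, and put one of the
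four into each of the sets $L_1,L_2,L_3,L_4$. Then
$L=L_1\sqcup L_2\sqcup L_3\sqcup L_4$ and $|L_i|=\rho$. By
\eqref{E1.2.2}, each of the sets $J_g$, $S_w$, $I_i$, $L$ and $L_i$ has
at most $3j$ boxes.

We now construct the systems, using the signings $b_S$ of Lemma
\ref{xxlem1.2}(1). In the first three cases there are no $\beta$'s.

{\bf Case 1: $w\in W'$.} The set $S_w$ is given in \eqref{E1.7.1}. Let
$g_w=1$, and take the $\alpha$'s to be the $b_S$, where $S$ runs over
the boxes of $S_w$. The weight is $|S_w|=4(n-k_w^2)$.

{\bf Case 2: $w=w(g,i)$ with $i\geq 1$.} Let $S_w=gI_i$ and $g_w=g$.
Take the $\alpha$'s to be the $b_S$ for the boxes $S$ of $I_i$. The
weight is $4n$.

{\bf Case 3: $w=w(g,0)$ with $g^2=1$.} Let $S_w=J_g\cup gL$ and $g_w=1$.
Take the $\alpha$'s to be the $b_S$ for the boxes of $J_g$, together with
the $gb_S$ for the boxes of $L$. They commute, they are fixed by $\ast$,
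and there are at most $6j=s$ of them. The weight is
$4(n-\rho)+4\rho=4n$.

{\bf Case 4: $w=w(g,0)$ with $g^2\neq 1$.} For each pair $\{g,g^{-1}\}$,
assign $(L_1,L_2)$ to one member and $(L_3,L_4)$ to the other. Let
$(L',L'')$ be the pair assigned to $g$. Put $g_w=1$ and
$$S_w=J_g\cup g(L'\cup L'')\cup g^{-1}(L'\cup L'').$$
Take the $\alpha$'s to be the $b_S$ for the boxes of $J_g$, together with
the $(g+g^{-1})b_S$ for the boxes of $L'$. Take the $\beta$'s to be the
$(g-g^{-1})b_S$ for the boxes of $L''$. There are at most $6j$ of the
former and at most $3j$ of the latter. They are signings of disjoint
sets with union $S_w$, they lie in the commutative ring
$\ZZ[\langle g\rangle\times C]$, and they behave under $\ast$ as
\eqref{E1.4.1} requires. The weight is
$$4(n-\rho)+\rho\,(g+g^{-1})^2-\rho\,(g-g^{-1})^2=4n.$$

Parts (1), (2) and (3) hold by construction. By \eqref{E1.7.1}, each
element of $C$ lies in exactly one $S_w$. Let $g\neq 1$, and split the
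coset $gC$ according to \eqref{E1.7.2}. The set $gI_i$ is used only by
$w(g,i)$. If $g^2=1$, then $gL$ is used only by $w(g,0)$. Otherwise
$g(L_1\cup L_2)$ is used by one of $w(g,0)$ and $w(g^{-1},0)$, and
$g(L_3\cup L_4)$ by the other. Thus the sets $S_w$ are disjoint and
cover $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{xxthm0.1}]
As noted above, we may suppose that $m\geq 2$. Let $P=C\times R$ and
$G=H\times P=K\times R$. The group $P$ depends only on $j$, it has class
at most two and exponent at most four, and
$$|P|=4q\cdot 4^sq=2^{20j+4}=4^{t+1} \quad {\text{for}}\quad t=10j+1.$$
For $0\neq w\in W$, let $X_w$ be the element that Lemma \ref{xxlem1.5}
associates to $w$ and the system in Proposition \ref{xxpro1.7}(2). Let
$b=b_{S_0}$. This element is central in $\ZZ G$, and satisfies
$b^\ast=b$ and $b^2=4^{j+1}$. With $\phi$ as in Lemma
\ref{xxlem1.6}(3), define
\begin{equation}
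\label{E1.7.3}\tag{E1.7.3}
f=b\,\phi\,\Omega+\sum_{0\neq w\in W}g_wX_w\,(qe_w)\,\Omega.
\end{equation}
We claim that $f$ is perfect.

First we look at $f$ in the basis $G$. Write
$f=\sum_{\kappa\in K}\kappa f_\kappa$ with $f_\kappa\in\QQ R$. Since the
$S_w$ are disjoint and cover $K$, exactly one summand of \eqref{E1.7.3}
contributes to each $f_\kappa$. If $\kappa\in S_0$, then
$f_\kappa=\pm\phi\,\Omega$. If $\kappa\in S_w$ with $w\neq 0$, then
$f_\kappa=\pm v(qe_w)\Omega$ for some $v\in R$, by Lemma
\ref{xxlem1.5}(1). Both $\phi$ and $qe_w$ are signings of $E$. By Lemma
\ref{xxlem1.3}(1), every $f_\kappa$ is a signing of $R$. Hence $f$ is a
signing of $G$.

Next we compute $ff^\ast$ one component at a time. For each $w\in W$ we
have $e_wf=q\,e_wY_w\Omega$, where
$$Y_0=2^{-j}m\,b \quad{\text{and}}\quad
Y_w=2^{-j}k_w\,b+g_wX_w \quad {\text{for $w\neq 0$}}.$$
We check that
\begin{equation}
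\label{E1.7.4}\tag{E1.7.4}
e_wY_wY_w^\ast=4n\,e_w \qquad {\text{for all $w\in W$.}}
\end{equation}
For $w=0$, this holds because $4^{-j}m^2b^2=4n$. If $w\notin W_0$, then
$k_w=0$, and Lemma \ref{xxlem1.5}(2) gives
$$e_wY_wY_w^\ast=g_w(e_wX_wX_w^\ast)g_w^{-1}=4n\,e_w.$$
If $0\neq w\in W_0$, then $g_w=1$, and the same lemma gives
$$\begin{aligned}
e_wY_wY_w^\ast
&=4^{-j}k_w^2\,b^2e_w+2^{-j}k_w\,b\,e_w(X_w+X_w^\ast)+e_wX_wX_w^\ast\\
&=4k_w^2\,e_w+0+4(n-k_w^2)\,e_w=4n\,e_w.
\end{aligned}$$
This proves \eqref{E1.7.4}. By Lemma \ref{xxlem1.3}(2),
$$e_wff^\ast=q^2e_wY_w\Omega\Omega^\ast Y_w^\ast
=q^2\cdot 4^s\cdot 4n\,e_w=|G|\,e_w.$$
Summing over $w$, we obtain $ff^\ast=|G|$, as claimed.

Since $|G|=4(2^tm)^2$, Lemma \ref{xxlem1.1}(1) proves the first
statement for $t=10j+1$. By Lemma \ref{xxlem1.1}(2,3), we can increase
$t$ by one by multiplying $P$ by a Klein four group. This gives all
larger values of $t$.

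Finally, let $H$ be arbitrary. If $P$ is a $2$-group and $H\times P$
contains a Hadamard difference set, then $|H||P|=4N^2$, so the odd part
of $|H|$ is a square. Conversely, if the odd part of $|H|$ is a square,
then either $H$ or $H\times\ZZ/2\ZZ$ has square order, and the first
statement applies to that group.
\end{proof}

\section{An Example}
\label{xxsec2}

Theorem \ref{xxthm0.1} requires $t\geq 41$ when $m=13$, and $t\geq 51$
when $m=17$. Here we reach $t=1$ in both cases, by using groups that
satisfy \eqref{E0.1.2} in place of direct products. The construction is
independent of Section \ref{xxsec1}. It is in the spirit of Turyn's
product formulas \cite{Tu2, Tu3}, although we have not seen it recorded.

A {\it periodic Golay pair} on an abelian group $M$ is a pair $(A,B)$ of
signings of $M$ such that $AA^\ast+BB^\ast=2|M|$. The cyclic group of
order $N$ has such a pair when $N=2^a10^b26^c$ with $a,b,c\geq 0$
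\cite{Tu2}, and also when $N=34$ \cite{Dj}.

\begin{example}
\label{xxex2.1}
Let $M$ be an abelian group of order $N$ with a periodic Golay pair
$(A,B)$. Consider the group
$$G=(M\times M)\rtimes\langle r\rangle,$$
where $r$ has order four and $r(g,h)r^{-1}=(h^{-1},g)$.

Suppose that $M$ is cyclic with generator $c$. Then $x=r$ and $y=(c,1)r$
generate $G$, and $x^4=y^4=(xy)^2=1$. It follows that $yxy=x^3$ and
$xyx=y^3$. So $G$ grades the down-up algebra \eqref{E0.1.1}, and it is
one of the groups treated in \cite[Proposition 1.8]{CKZ}.

For any $M$, identify $\ZZ[M\times M]$ with $\ZZ M\otimes \ZZ M$, and let
\begin{equation}
\label{E2.1.1}\tag{E2.1.1}
f=A\otimes A+(B\otimes A)r+(B\otimes B)r^2-(A\otimes B)r^3.
\end{equation}
This is a signing of $G$, and it is perfect by Lemma \ref{xxlem2.2}
below. By Lemma \ref{xxlem1.1}(1), $G$ contains a Hadamard difference set
with parameter $N$. Taking $N=26$ and $N=34$, we obtain difference sets
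with parameters $(2704,1326,650)$ and $(4624,2278,1122)$.
\end{example}

\begin{lemma}
\label{xxlem2.2}
Let $f$ be as in \eqref{E2.1.1}, and write
$ff^\ast=\sum_{k=0}^3c_kr^k$ with $c_k\in\ZZ[M\times M]$.
\begin{enumerate}
\item[(1)]
$c_0=4N^2$.
\item[(2)]
$c_2=0$.
\item[(3)]
$c_1=c_3=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_i$ be the coefficient of $r^i$ in $f$, with indices read modulo
four, and let $\theta$ be conjugation by $r$. Then
$$c_k=\sum_{i=0}^3f_{i+k}\,\theta^k(f_i^\ast).$$
For $X,Y\in\ZZ M$ we have
$$\theta((X\otimes Y)^\ast)=Y\otimes X^\ast
\quad{\text{and}}\quad
\theta^2((X\otimes Y)^\ast)=X\otimes Y.$$

(1) The sum $\sum_if_if_i^\ast$ equals
$(AA^\ast+BB^\ast)\otimes(AA^\ast+BB^\ast)=4N^2$.

(2) We have
$c_2=2(f_0f_2+f_1f_3)=2(AB\otimes AB-AB\otimes AB)=0$.

(3) Writing out the four terms,
$$\begin{aligned}
c_1&=(B\otimes A)(A\otimes A^\ast)+(B\otimes B)(A\otimes B^\ast)\\
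&\qquad -(A\otimes B)(B\otimes B^\ast)-(A\otimes A)(B\otimes A^\ast)\\
&=AB\otimes(AA^\ast+BB^\ast-BB^\ast-AA^\ast)=0.
\end{aligned}$$
Since $ff^\ast$ is fixed by $\ast$, we also have
$c_3r^3=(c_1r)^\ast=0$.
\end{proof}

\end{document}
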